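# A short proof of the main theorem on matrix-valued little $q$-Jacobi polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldenhoven, Koelink and de los Ríos introduced $2\times2$ matrix-valued little $q$-Jacobi polynomials. They proved that these are eigenfunctions of a symmetric second-order $q$-difference operator, and expressed them through scalar little $q$-Jacobi polynomials. We give short, self-contained proofs of both results for the full parameter range. The symmetry is read off from one visibly Hermitian series, with no boundary conditions to verify. The explicit formula is obtained without evaluating any norm or $q$-series.

## 1. The theorems

Throughout,
$$0<q<1,\qquad 0<a<q^{-1},\qquad b<q^{-1},\qquad v\in\mathbb C,$$
and $(c;q)_n=\prod_{j=0}^{n-1}(1-cq^j)$. Put
$$
A=\begin{pmatrix}q&-v(1-q)\\0&1\end{pmatrix},\qquad
K=\begin{pmatrix}0&v(1-q)(q^{-1}-a)\\0&0\end{pmatrix},\qquad
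\rho_x=a^x\frac{(bq;q)_x}{(q;q)_x}.
$$
The weight is $W(q^x)=\rho_xA^x(A^*)^x$. For $2\times2$ matrix polynomials $P,Q$ define
$$
\langle P,Q\rangle=\sum_{x\ge0}q^xP(q^x)W(q^x)Q(q^x)^*,
$$
$$
(DP)(z)=(z^{-1}-1)P(z/q)A^{-1}+P(z)\bigl(K-z^{-1}(A^{-1}+aA)\bigr)+a(z^{-1}-bq)P(qz)A .
$$
Since $0<\rho_x=O(a^x)$ and $A^x$ is bounded and invertible, the series converges, and $\langle P,P\rangle=0$ only for $P=0$. Gram–Schmidt gives unique monic orthogonal polynomials $P_n$.

The main theorem of [1] is the following. All references to [1] use the arXiv version.

**Theorem A** ([1, Theorem 5.2]). *The operator $D$ maps matrix polynomials to matrix polynomials, and $\langle DP,Q\rangle=\langle P,DQ\rangle$ for all $P,Q$. Moreover $DP_n=\Lambda_nP_n$, where*
$$
\Lambda_n=K-q^{-n}A^{-1}-abq^{n+1}A=
\begin{pmatrix}-q^{-n-1}-abq^{n+2}&v(1-q)(abq^{n+1}-q^{-n-1}+q^{-1}-a)\\0&-q^{-n}-abq^{n+1}\end{pmatrix}.
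$$

Its companion identifies $P_n$. Suppressing $b$ and $q$ from the notation, write
$$
p_n(z;a)=\sum_{j=0}^n\frac{(q^{-n};q)_j(abq^{n+1};q)_j}{(q;q)_j(aq;q)_j}(qz)^j,\qquad
k_n(a)=(-1)^nq^{\binom n2}\frac{(aq;q)_n}{(abq^{n+1};q)_n}.
$$
The $p_n$ are the scalar little $q$-Jacobi polynomials. Set $\gamma_0=0$ and
$$
\gamma_n=\frac{aq(1-q^n)(1-bq^n)}{(1-aq^{n+1})(1-abq^{n+1})}\quad(n\ge1),\qquad
\xi_n=\frac1{1+|v|^2\gamma_n},
$$
$$
\alpha_n=v\Bigl(1-\frac{q^n(1-aq)}{1-abq^{2n+2}}\Bigr),\qquad
N_n=\begin{pmatrix}1&\alpha_n\\0&1\end{pmatrix},\qquad
U(z)=\begin{pmatrix}1&v(1-z)\\0&1\end{pmatrix}.
$$

**Theorem B** ([1, Theorem 5.5]). *For all $n\ge0$,*
$$
N_nP_n(z)=
\begin{pmatrix}\kappa_{11}\,p_n(z;aq^2)&\kappa_{12}\,p_{n+1}(z;a)\\ \kappa_{21}\,p_{n-1}(z;aq^2)&\kappa_{22}\,p_n(z;a)\end{pmatrix}U(z),
$$
*where*
$$
\kappa_{11}=k_n(aq^2),\quad \kappa_{12}=v\,k_{n+1}(a),\quad
\kappa_{21}=-\bar v\,\xi_n\gamma_nk_{n-1}(aq^2),\quad \kappa_{22}=\xi_nk_n(a).
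$$
*For $n=0$ the lower left entry is $0$.*

Written out, these are the constants of [1]. The lower left entry is misprinted there, with $\kappa_{12}$ in place of $\kappa_{21}$.

## 2. Earlier proofs and what is new

**The original proof.** The only proof of these theorems that I know is the one in [1]. There, Theorem A rests on four auxiliary results:

- a characterization of the $q$-difference operators that do not raise degrees (Theorem 3.1);
- a theorem relating symmetry to eigenfunctions (Theorem 3.4);
- a symmetry criterion consisting of two matrix equations and three boundary conditions, proved by truncating the inner product (Theorem 3.5);
- a method for solving one of these equations, adapted from [2] (Lemma 5.1).

The other matrix equation is checked by a series of iterated commutators, and the boundary conditions by matrix computations. Theorem B is then derived by solving four scalar $q$-difference equations and fixing the constants with the closed formula for the scalar norms.

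**Later methods.** Two later general methods are relevant, although neither is stated for $q$-lattices.

Bono Parisi [3, 4] constructs the orthogonal polynomials for weights $e^{Jz}\operatorname{diag}(w_i)e^{J^*z}$, for certain $J$ with $J^2=0$. He deduces a matrix eigenvalue equation from scalar ones. This can be adapted to $W$, and it is the shortest alternative I know. It reaches Theorem A only after constructing the polynomials and decoupling $D$. It also takes as input the scalar eigenvalue equations, which are the case $v=0$ of Theorem A, and it needs the scalar norms to give the constants in Theorem B.

Eijsvoogel, Morey and Román [5, §2] compute adjoints of matrix difference operators one shift at a time. For our $D$ the separate series can diverge when $1\le a<q^{-1}$, so this does not directly cover the full range.

**What is new.** The theorems are those of [1]. The contribution is two simplifications of their proofs.

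1. Theorem A follows from the single identity (4) below. We take differences of $P(q^x)A^x$ *before* summing. These differences are $O(q^x)$, which gives absolute convergence on the whole range $aq<1$, so no boundary term arises. The proof uses none of the four auxiliary results, no scalar theory and no formula for $P_n$.
2. Theorem B needs only one ratio of norms. We obtain it by putting $z=0$ in the elementary relation (7). The norm formula and the four decoupled equations are not needed.

**Credit.** Conjugating by a factor of the weight is a standard device; see [6]. The substitution $P\mapsto PA^x$ and the matrix $V$ below both occur in [1], where the substitution is made after symmetry has been proved. The self-adjoint form of a scalar difference operator is classical [7]. The pairing of rows in §4.3 is the $2\times2$ case of Bono Parisi's idea [3, Theorem 3.1]. Relation (7) is of the classical Christoffel type [8].

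Sections 3 and 4 use no cited result.

## 3. Proof of Theorem A

Let $T(z)=\begin{pmatrix}z&v(z-1)\\0&1\end{pmatrix}$. Then $T(y)T(z)=T(yz)$ and $A=T(q)$. We use only three facts about $A$ and $K$, each immediate:
$$
A^x=T(q^x)\ \ (x\in\mathbb Z),\qquad AK=qKA,\qquad V:=K-A^{-1}-aA\ \text{ is Hermitian}. \tag{1}
$$
Indeed $V=-\operatorname{diag}(q^{-1}+aq,\;1+a)$.

**Degrees.** From the definition of $D$,
$$
D(z^nI)=z^n\Lambda_n+z^{n-1}(q^{-n}-1)(A^{-1}-aq^nA). \tag{2}
$$
The last term vanishes for $n=0$, and $D$ commutes with left multiplication by constant matrices. So $D$ preserves polynomials and does not raise degrees.

**Symmetry.** Put
$$G_x=P(q^x)A^x,\qquad H_x=Q(q^x)A^x,\qquad \nabla G_x=G_x-G_{x-1},\qquad c_x=(1-q^x)\rho_x .$$
Then $c_0=0$ and $c_{x+1}=a(1-bq^{x+1})\rho_x$. Since $q^xKA^x=A^xK$, the definition of $D$ reads
$$
\begin{aligned}
q^x\rho_x\,(DP)(q^x)A^x&=c_xG_{x-1}+\rho_xG_xV+c_{x+1}G_{x+1}\\
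&=c_{x+1}\nabla G_{x+1}-c_x\nabla G_x+G_xV_x,
\end{aligned}\tag{3}
$$
where $V_x=\rho_xV+(c_x+c_{x+1})I$ is Hermitian.

By (1), $G_x$ and $H_x$ are polynomials in $q^x$. Hence $H_x$ is bounded, $\nabla G_x=O(q^x)$, and $c_x\nabla G_x=O((aq)^x)$ is absolutely summable. The left side of (3) is also $O((aq)^x)$, and therefore so is $G_xV_x$.

Multiply (3) on the right by $H_x^*$, sum over $x\ge0$, and shift the index in the first sum. This gives
$$
\boxed{\ \langle DP,Q\rangle=\sum_{x\ge0}\Bigl(G_xV_xH_x^*-c_x\,\nabla G_x\,(\nabla H_x)^*\Bigr).\ }\tag{4}
$$
The right side is unchanged if we interchange $P$ and $Q$ and take the adjoint. Thus $\langle DP,Q\rangle=\langle DQ,P\rangle^*=\langle P,DQ\rangle$.

**Eigenvalues.** By (2), both $B=DP_n-\Lambda_nP_n$ and $DB$ have degree less than $n$. Hence
$$
\langle B,B\rangle=\langle P_n,DB\rangle-\Lambda_n\langle P_n,B\rangle=0,
$$
so $B=0$. $\qquad\blacksquare$

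## 4. Proof of Theorem B

Let $\pi_n=\pi_n^{a}$ be the monic orthogonal polynomials for the scalar inner product
$$(f,g)=\sum_{x\ge0}q^x\rho_x\,f(q^x)\overline{g(q^x)}.$$
All norms below refer to this inner product. Replacing $a$ by $aq^j$ multiplies its weight by $z^j$.

### 4.1. The scalar polynomials

The formula for $\pi_n$ is classical [9, §14.12]. For completeness we read it off from Section 3.

The matrix $E=\operatorname{diag}(0,1)$ satisfies $EA=E$ and $EK=0$. So $\langle fE,gE\rangle=(f,g)E$. By (2), $D(fE)=(Lf)E$, where
$$
Lz^j=\lambda_jz^j+(q^{-j}-1)(1-aq^j)z^{j-1},\qquad \lambda_j=-q^{-j}-abq^{j+1}.
$$
Thus $L$ is symmetric, and the last step of Section 3 gives $L\pi_n=\lambda_n\pi_n$. For $\pi_n=\sum_j t_jz^j$ this says
$$
(1-q^{j+1})(1-aq^{j+1})\,t_{j+1}=q(1-q^{j-n})(1-abq^{n+j+1})\,t_j\qquad(0\le j<n).
$$
No factor vanishes, because $aq<1$ and $abq^2<1$. With $t_n=1$ we obtain
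$$
\pi_n^a(z)=k_n(a)\,p_n(z;a),\qquad \pi_n^a(0)=k_n(a). \tag{5}
$$
The coefficient of $z^{n-1}$ in $\pi_n^a$ is
$$
s_n(a)=-\frac{(1-q^n)(1-aq^n)}{(1-q)(1-abq^{2n})}\quad(n\ge1),\qquad s_0(a)=0. \tag{6}
$$

### 4.2. One ratio of norms

Put $u_0=0$ and $u_n=z\,\pi_{n-1}^{aq^2}$ for $n\ge1$. The $u_n$ are pairwise orthogonal for $(\cdot,\cdot)$.

Fix $n\ge1$ and let $\gamma=\|\pi_n\|^2/\|u_n\|^2$. Both $\pi_n$ and $u_n$ are orthogonal to $z,\dots,z^{n-1}$, while $(\pi_n,z^n)=\|\pi_n\|^2$ and $(u_n,z^n)=\|u_n\|^2$. So $\pi_n-\gamma u_n$ is orthogonal to $z,\dots,z^n$. Equivalently, it is orthogonal to $1,\dots,z^{n-1}$ for the parameter $aq$. Comparing coefficients of $z^n$ gives
$$
\pi_n-\gamma u_n=(1-\gamma)\,\pi_n^{aq}. \tag{7}
$$
Now put $z=0$. By (5),
$$
1-\gamma=\frac{k_n(a)}{k_n(aq)}=\frac{(1-aq)(1-abq^{2n+1})}{(1-aq^{n+1})(1-abq^{n+1})}=1-\gamma_n. \tag{8}
$$
Hence $\|\pi_n\|^2=\gamma_n\|u_n\|^2$.

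### 4.3. The matrix polynomials

By (5), the right side in Theorem B is
$$
S_n=\begin{pmatrix}\pi_n^{aq^2}&v\,\pi_{n+1}\\[2pt]-\bar v\,\xi_n\gamma_n\,\pi_{n-1}^{aq^2}&\xi_n\pi_n\end{pmatrix}U .
$$

*Leading coefficient.* The upper right entry of $S_n$ is $v\bigl(\pi_{n+1}+(1-z)\pi_n^{aq^2}\bigr)$. The terms in $z^{n+1}$ cancel, and by (6) the coefficient of $z^n$ is
$$v\bigl(1+s_{n+1}(a)-s_n(aq^2)\bigr)=\alpha_n.$$
The coefficient of $z^n$ in the lower right entry is $\xi_n(1+|v|^2\gamma_n)=1$. In the first column the coefficients of $z^n$ are $1$ and $0$. So $S_n$ has degree $n$ and leading coefficient $N_n$.

*Orthogonality.* Since $UT=\operatorname{diag}(z,1)$, the rows of $S_nT$ are $X_{n+1}$ and $\xi_nY_n$, where
$$
X_n=[\,u_n,\ v\pi_n\,]\quad(n\ge1),\qquad Y_n=[\,-\bar v\gamma_nu_n,\ \pi_n\,]\quad(n\ge0).
$$
The entries of $\langle S_m,S_n\rangle$ are the inner products of these rows, computed by adding $(\cdot,\cdot)$ over the two components. Rows with different subscripts are orthogonal in each component. The inner product of $X_n$ with $Y_n$ is
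$$v\bigl(\|\pi_n\|^2-\gamma_n\|u_n\|^2\bigr)=0.$$
Hence $\langle S_m,S_n\rangle=0$ for $m\ne n$, and $S_n=N_nP_n$ by uniqueness. $\qquad\blacksquare$

The same computation gives the orthogonality relations
$$
\langle S_m,S_n\rangle=\delta_{mn}\operatorname{diag}\bigl(\xi_{n+1}^{-1}\|u_{n+1}\|^2,\ \xi_n\|\pi_n\|^2\bigr).
$$

## 5. Two by-products

The proofs of Theorems A and B are complete. This section records two further uses of the same arguments.

### 5.1. Matrices of any size

Section 3 used only (1), with $T$ some matrix polynomial. It therefore proves Theorem A, with $\Lambda_n=K-q^{-n}A^{-1}-abq^{n+1}A$, for any $N\times N$ matrices satisfying (1).

Such matrices exist for every $N$. Take $A_0=\operatorname{diag}(q^{N-1},\dots,q,1)$ and any $K_0$ supported on the first superdiagonal, so that $A_0K_0=qK_0A_0$. The triangular matrix $K_0-A_0^{-1}-aA_0$ has the real eigenvalues $-q^{-j}-aq^j$ for $0\le j<N$. They are distinct because $aq<1$. Conjugating $A_0$ and $K_0$ by a matrix that diagonalizes it gives a pair satisfying (1).

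### 5.2. The Rodrigues formula

Relation (7) also gives the Rodrigues formula, whose proof is only sketched in [1, Theorem 5.8].

Fix $n\ge1$ and work on the lattice $z=q^x$. Write
$$\rho(q^x)=\rho_x,\qquad \sigma(z)=\rho(z)\,z^n(q^{1-n}z;q)_n,\qquad (\partial f)(z)=\frac{f(z)-f(qz)}{z}.$$
Here we quote one classical fact, the scalar Rodrigues formula [9, §14.12]. In this notation it reads $\partial^n\sigma=(aq;q)_n\,\rho\,p_n(z;a)$, a polynomial identity in $b$ at each lattice point. With $aq^j$ in place of $a$, it becomes
$$
\rho^{-1}\partial^n(\sigma z^j)=\ell_j\,z^j\pi_n^{aq^j},\qquad \ell_j=(-1)^nq^{-\binom n2}(abq^{n+j+1};q)_n\ne0. \tag{9}
$$

**Proposition.** *Let*
$$
R=\begin{pmatrix}r&0\\-\bar v\,aq(1-q^n)&1-aq^{n+1}\end{pmatrix},\qquad
r=\frac{(1-aq^{n+1})(1-abq^{n+2})+aq|v|^2(1-q^n)(1-bq^{n+1})}{1-abq^{2n+2}}.
$$
*Then $Z=\partial^n(\sigma\,TRT^*)\,W^{-1}$ equals $CP_n$ for an invertible constant matrix $C$.*

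*Proof.* Put $d=1-aq$, $e=1-aq^{n+1}$ and
$$\tau=r+|v|^2d=(1+|v|^2)\,e\,\frac{1-abq^{n+2}}{1-abq^{2n+2}}.$$
Then $\tau\ell_2=(1+|v|^2)e\ell_1$, and $d\ell_1=(1-\gamma_n)e\ell_0$ by (8). Multiplying out,
$$
U(0)\,TRT^*=\begin{pmatrix}\tau z^2-|v|^2ez&vez\\ \bar v(dz-e)&e\end{pmatrix}.
$$
Apply (9) to each entry, and use (7) in the lower left one. With the monic polynomial $f=(1+|v|^2)\pi_n^{aq^2}-|v|^2\pi_n^{aq}$, the result is
$$
U(0)\,Z\,TT^*=e\begin{pmatrix}\ell_1&0\\0&\ell_0\end{pmatrix}
\begin{pmatrix}zf&vz\pi_n^{aq}\\-\bar v\gamma_nu_n&\pi_n\end{pmatrix}T^*.
$$
Cancel $T^*$ and use $T^{-1}=\operatorname{diag}(z^{-1},1)\,U$ to get
$$
U(0)\,Z=e\begin{pmatrix}\ell_1&0\\0&\ell_0\end{pmatrix}
\begin{pmatrix}f&vz\pi_n^{aq}\\-\bar v\gamma_n\pi_{n-1}^{aq^2}&\pi_n\end{pmatrix}U.
$$
As in §4.3, this is a polynomial of degree $n$ with an invertible triangular leading coefficient.

By (9), every entry of $ZW/\rho$ is a linear combination of the polynomials $z^j\pi_n^{aq^j}$ with $j=0,1,2$. Each of these is orthogonal for $(\cdot,\cdot)$ to all polynomials of degree less than $n$. Hence $\langle Z,z^mI\rangle=0$ for $0\le m<n$. $\qquad\blacksquare$

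For real $v$, and with $T(q^x)$ read as $A^x$, the formula printed in [1, Theorem 5.8] is a constant multiple of this one with $aq$ in place of $a$. As printed, it therefore gives the polynomials for the parameter $aq$. The Proposition is the corrected statement.
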